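# ON SURROGATE LOSS FUNCTIONS AND THE COMPUTATIONAL LIMITS OF QUANTIZER DESIGN

Claude

*Autonomous unpublished manuscript*

In decentralized detection, several sensors quantize their observations and a discriminant function predicts a label from the messages. Exact joint design is NP-hard, and it is customary to replace the target loss by a convex surrogate. We determine how well any polynomial-time procedure can do when the observations are arbitrarily dependent. Suppose that some unknown quantizer produces messages with a given joint law with the label, and allow the procedure any constant number of bits per sensor. For every such law and every finite decision problem, the best risk that can be guaranteed efficiently equals, unless $\mathsf P=\mathsf{NP}$, the smallest risk of a convex surrogate applied to pairwise features of the messages. For binary classification, this is half the optimal hinge risk. The result follows from a computational analogue of Blackwell's comparison of experiments. For two sensors, we show that $\Theta(2^j)$ bits are necessary and sufficient to compete efficiently with $j$ bits. The hinge risk is also the exact limit for linear dimension reduction, where no other convex margin loss always attains it. The lower bounds for sensor networks use the recently proved Unique Games Theorem.

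*Key words and phrases.* Surrogate losses, hinge loss, $f$-divergences, quantizer design, decentralized detection, comparison of experiments, hardness of approximation.

**1. Introduction.** Consider the problem of predicting a label $Y$ from a covariate vector $X=(X_1,\dots,X_S)$ whose components are held by different sensors. Sensor $i$ transmits a short message $Z_i=Q_i(X_i)$, and a discriminant function $\gamma$ acts on $Z=(Z_1,\dots,Z_S)$. Both $Q$ and $\gamma$ are to be chosen.

When $Q$ is fixed, the convex surrogate losses that yield Bayes consistency are well understood [4]. Nguyen, Wainwright and Jordan [24] treated the joint problem. They associated an $f$-divergence with each surrogate, and showed that joint consistency singles out losses, such as the hinge loss, whose divergence is the variational distance. Duchi, Khosravi and Ruan [11] extended this theory to many classes.

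The reason for using a surrogate is computational. However, the consistency theorem of [24] assumes an oracle that minimizes over $(\gamma,Q)$, and exact joint design is NP-hard even for two sensors [29]. This leaves two questions. What risk can be guaranteed without the oracle? Can an efficient procedure of some other kind guarantee more than convex surrogates do?

Earlier work gives partial answers of two types. The first compares convex methods with one another. For large-margin halfspaces, the hinge loss has essentially the best worst-case guarantee among convex losses [5], and kernels do not substantially improve it [10]. The second applies to all algorithms, but concerns extreme cases. For example, it is NP-hard to beat random guessing with a halfspace when a nearly perfect halfspace exists [15], even if a function of several halfspaces is allowed [6].

We answer both questions for every joint law of messages and label. The risk of the best convex surrogate, usually regarded as a convenient upper bound, turns out to be the exact boundary between polynomial time and NP-hardness.

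1.1. *Our contributions.* An *instance* is a rational probability table for $(X_1,\dots,X_S,Y)$, where $S\ge2$ and all variables take finitely many values. No independence is assumed. Let $\mathcal Q_k$ be the set of quantizers $Q=(Q_1,\dots,Q_S)$ with $Q_i:\mathcal X_i\to[k]$. We write $P_Q$ for the law of $(Q(X),Y)$. Distances between such laws are in total variation.

A decision problem is described by a continuous concave function $H$ on the distributions over the label set $\mathcal Y$. A loss $\ell$ with finitely many actions gives $H(p)=\min_a\sum_yp_y\ell(a,y)$. The optimal risk based on an observation $T$ is

$$R_H(T):=\mathbb E\,H\big(\mathbb P(Y=\cdot\mid T)\big),$$

and we abbreviate $R_H(Q(X))$ to $R_H(Q)$. For binary labels, $-R_H$ is the $f$-divergence with $f(u)=-(1+u)H(u/(1+u))$. For $\mathcal Y=\{-1,+1\}$ and the 0–1 loss, we write $R_{\rm Bayes}$.

In Section 2, we define the *convex risk* $R^c_H(P)$ of a law $P$ on $[k]^S\times\mathcal Y$. Theorem 1 identifies it with the risk of a least informative experiment derived from $P$. For the 0–1 loss,

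$$R^c_{\rm Bayes}(P)=\tfrac12\min_{\gamma\in\Gamma_2}\mathbb E\,(1-Y\gamma(Z))_+,\qquad \Gamma_2:=\Big\{\sum_{i<j}\gamma_{ij}(z_i,z_j)\Big\}.\tag{1}$$

Theorems 2 and 3 are our main results. Theorem 2 gives a polynomial-time procedure that uses a constant number of bits and has risk at most $\min_{Q\in\mathcal Q_k}R_H^c(P_Q)+\varepsilon$. Theorem 3 shows that this bound cannot be improved for any $P$, any $H$ or any constant number of bits. Theorem 4 determines the number of bits needed for two sensors. Theorem 5 establishes the corresponding limit for linear dimension reduction, and Proposition 1 shows that it characterizes the hinge loss.

The methods have several sources. Raghavendra [27] showed that a semidefinite program gives optimal approximations for constraint satisfaction problems, with thresholds defined implicitly by integrality gaps. The closest result to ours is that of Austrin and Håstad [2], who build on [3]. They use pairwise independence and quadratic polynomials to decide when an algorithm that may choose its own objective can achieve anything nontrivial. We obtain the exact attainable value, with enlarged message alphabets, and identify it as a surrogate risk.

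Our reductions follow the patterns of [20, 27] and [8, 16, 21]. Our algorithm combines weak regularity [13] with cut-norm approximation [1]. The idea that such a refinement serves all convex losses at once comes from the theory of omnipredictors [14]. Worst-case risk under given pairwise marginals has also been proposed as a modeling principle [12].

**2. Correspondence between convex surrogates and experiments.** Let

$$\Phi(z):=\big(\mathbb I[z_i=a,\ z_j=a']\big)_{i<j;\ a,a'\in[k]},$$

and let $\mathcal M$ be the convex hull of the vectors $\Phi(z)$. Thus $\mathbb E\Phi(Z)$ lists the pairwise marginals of $Z$. The space $\Gamma_2$ consists of the linear functions of $\Phi(z)$, and it contains the constants.

DEFINITION 1. A *convex surrogate* for $H$ is a function $L:\mathcal M\times\mathcal Y\to\mathbb R$, convex in its first argument, such that

$$\sum_yp_yL(m,y)\ge H(p)\qquad\text{for all }m\text{ and }p.\tag{2}$$

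The *convex risk* of $P$ is $R_H^c(P):=\inf_L\mathbb E_PL(\Phi(Z),Y)$.

When $H$ comes from a loss $\ell$, the minimax theorem gives (2) its usual meaning: each $m$ can be decoded to a randomized action whose expected loss is at most $L(m,y)$ for every $y$.

DEFINITION 2. A *screen* of $P$ is a finite-valued variable $T$, jointly distributed with $(Z,Y)\sim P$, such that

$$\mathbb E[\Phi(Z)\mid T,Y]=\mathbb E[\Phi(Z)\mid T].$$

Once a screen is known, no pair of messages carries further information about the label. The variable $Z$ is always a screen, but there may be much less informative ones.

THEOREM 1. (a) *For every $H$ and $P$,*

$$R_H^c(P)=\max\{R_H(T):T\text{ is a screen of }P\}.\tag{3}$$

*This function of $P$ is concave and continuous.*

(b) *For binary labels and the 0–1 loss, equation (1) holds.*

The proof is in Section 5.1.

REMARK. For binary labels, (3) says that the optimal convex surrogate risk is the negative of the smallest $f$-divergence among screens. It is a computational counterpart of the identity $R_\phi(Q)=-I_f$ in [24].

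2.1. *Examples.*

2.1.1. *Two sensors.* If $S=2$, then $Z$ and $Y$ are independent given any screen. Every screen is therefore at least as informative as $Z$ in the sense of Blackwell [7], and $R_H^c(P)=R_H(Z)$.

2.1.2. *Parity.* Let $Z$ be uniform on $\{-1,1\}^3$ and let $Y=Z_1Z_2Z_3$. A constant is a screen. The Bayes risk is $0$, while the convex risk is $1/2$. This is the gap familiar from Håstad's theorem on linear equations [17].

2.1.3. *Three noisy votes.* Let $Y$ be uniform, and obtain $Z_1,Z_2,Z_3$ by flipping $Y$ independently with probability $q<1/2$. The Bayes risk is $3q^2-2q^3$.

By symmetry and convexity, we may take $\gamma(z)=c(z_1+z_2+z_3)$ in (1). The hinge risk is piecewise linear in $c$, and it is minimized at $c=1/3$ or $c=1$. Hence

$$R^c_{\rm Bayes}(P)=\min\{q,\ 3q^2-q^3\}.$$

For $q\ge(3-\sqrt5)/2$, this equals the error of a single vote.

**3. Optimality of convex surrogates.** We first show that the convex risk can be attained. Unless stated otherwise, $S$, $k$, $\mathcal Y$ and $\varepsilon$ are fixed, and running time is measured in the size of the instance.

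THEOREM 2. (a) *For every $\varepsilon>0$, there are an integer $b$ and a polynomial-time algorithm that returns $\hat Q\in\mathcal Q_{2^b}$ with the following property. For every $Q\in\mathcal Q_k$, some law within $\varepsilon$ of $P_Q$ has a screen $T$ with $(T,Y)\sim P_{\hat Q}$.*

(b) *Let the labels be binary. There is an algorithm that, given $B\ge1$ and $\varepsilon\in(0,1)$, returns a quantizer $\hat Q$ using $O(B^2/\varepsilon^2)$ bits in total, such that*

$$R_{\rm Bayes}(\hat Q)\le\tfrac12\mathbb E\,(1-Y\gamma(Q(X)))_++\varepsilon$$

*for all $k$, all $Q\in\mathcal Q_k$ and all $\gamma\in\Gamma_2$ with $\sum_{i<j}\|\gamma_{ij}\|_*\le B$. Its running time is polynomial in $S$, $B$, $1/\varepsilon$ and the size of the instance.*

Here $\|g\|_*$ is the factorization norm: the least value of $\max_a|u_a|\max_{a'}|v_{a'}|$ over Euclidean representations $g(a,a')=\langle u_a,v_{a'}\rangle$.

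The converse says that any given screen may be all that can be extracted efficiently. A *garbling* of $T$ is the output of a Markov kernel applied to $T$. We say that it is NP-hard to distinguish (i) from (ii) if a polynomial-time reduction maps satisfiable formulas to instances satisfying (i), and unsatisfiable formulas to instances satisfying (ii).

THEOREM 3. *Fix a law $P$ on $[k]^S\times\mathcal Y$, a screen $T$ of $P$, an integer $b$ and $\varepsilon>0$. It is NP-hard to distinguish the following cases:*

(i) *for some $Q\in\mathcal Q_k$, the law $P_Q$ is within $\varepsilon$ of $P$;*

(ii) *for every $Q\in\mathcal Q_{2^b}$, the law $P_Q$ is within $\varepsilon$ of the law of $(T',Y)$ for some garbling $T'$ of $T$.*

To combine the two theorems, call a number $r$ *efficiently achievable at $P$* if there are $b$, $\varepsilon>0$ and a polynomial-time algorithm that returns $\hat Q\in\mathcal Q_{2^b}$ with $R_H(\hat Q)\le r$ on every instance satisfying (i).

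COROLLARY 1. (a) *For every $H$ and $\varepsilon>0$, a polynomial-time algorithm using a constant number of bits guarantees*

$$R_H(\hat Q)\le\min_{Q\in\mathcal Q_k}R_H^c(P_Q)+\varepsilon.\tag{4}$$

(b) *For every $H$ and $P$, each $r>R_H^c(P)$ is efficiently achievable at $P$. Unless $\mathsf P=\mathsf{NP}$, no $r<R_H^c(P)$ is.*

PROOF. By Theorem 2(a) and (3), $R_H(\hat Q)\le R_H^c(P')$ for a law $P'$ close to $P_Q$. Uniform continuity of $R_H^c$ gives (a) and the first claim of (b).

Now let $r<r'<R_H^c(P)$, and let $T$ attain (3). Garbling cannot decrease $R_H$, and $R_H$ is uniformly continuous in the joint law on $[2^b]^S\times\mathcal Y$. For small $\varepsilon$, every quantizer in case (ii) therefore has risk at least $r'$. The sets of laws with risk at most $r$ and at least $r'$ are disjoint and compact. An algorithm achieving $r$ would thus distinguish (i) from (ii), by computing $P_{\hat Q}$ to fixed precision. □

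REMARKS. (a) The algorithm of Theorem 2(a) does not depend on $H$. One quantizer serves all decision problems and all $f$-divergences.

(b) The algorithm may be run on an empirical distribution. There are $\exp O(\sum_i|\mathcal X_i|)$ relevant quantizers. By Hoeffding's inequality and a union bound, a sample of size $O(\sum_i|\mathcal X_i|+\log(1/\beta))$ then gives (4) with probability $1-\beta$.

(c) Theorem 3 is a statement about the worst instance compatible with $P$. In Section 2.1.3, for example, the messages are conditionally independent, but the underlying observations need not be.

(d) Theorems 3 and 4(b) rely on the Unique Games Theorem [26], which is a recent preprint. Its statement is recalled in Section 5.3. The other theorems do not use it.

Practical designs often fix a fusion rule $\sigma:[k]^S\to\{-1,1\}$ in advance. Call $\sigma$ *tractable* if, for every $\varepsilon>0$, some polynomial-time algorithm using a constant number of bits guarantees

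$$R_{\rm Bayes}(\hat Q)\le\min_{Q\in\mathcal Q_k}\mathbb P(\sigma(Q(X))\ne Y)+\varepsilon.$$

COROLLARY 2. *If $\mathsf P\ne\mathsf{NP}$, then $\sigma$ is tractable if and only if $\sigma\in\Gamma_2$.*

PROOF. The hinge risk of $\sigma$ is twice its error, so (1) and (4) give sufficiency.

If $\sigma\notin\Gamma_2$, some signed measure $\eta$ annihilates $\Gamma_2$ and has $\int\sigma\,d\eta>0$. Let $Y$ be uniform. Given $Y=y$, let the law of $Z$ be the uniform law plus $cy\eta$, for a small $c>0$. Then $\sigma$ has error below $1/2$, while a constant is a screen. Apply Corollary 1(b). □

In particular, the AND, OR and majority rules on three binary messages are all intractable.

3.1. *The number of bits for two sensors.* By Section 2.1.1, efficient design costs nothing in risk when $S=2$. Its cost in communication is exponential, since a quantizer in $\mathcal Q_k$ sends only $\log_2k$ bits per sensor.

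THEOREM 4. *Let $S=2$ and let the labels be binary.*

(a) *A polynomial-time algorithm using $O(k/\varepsilon^2)$ bits guarantees $R_{\rm Bayes}(\hat Q)\le\min_{Q\in\mathcal Q_k}R_{\rm Bayes}(Q)+\varepsilon$.*

(b) *Let $k\ge4$ be a power of two. For every $b$ and $\varepsilon>0$, it is NP-hard to distinguish*

$$\min_{Q\in\mathcal Q_k}R_{\rm Bayes}(Q)\le\varepsilon\qquad\text{from}\qquad\min_{Q\in\mathcal Q_{2^b}}R_{\rm Bayes}(Q)\ge\tfrac12-\tfrac12\sqrt{2^{4b/k}-1}-\varepsilon.$$

Thus, with $o(k)$ bits, an efficient procedure cannot guarantee a constant advantage over guessing, even when $\log_2k$ bits permit almost perfect detection. Part (a) is related to improper matrix prediction [18]. An exponential gap similar to (b) occurs in communication with imperfectly shared randomness [9].

**4. Linear dimension reduction and comparison between losses.** We now turn to a second form of the joint problem. An instance is a finitely supported rational law of $(X,Y)\in\mathbb R^d\times\{-1,1\}$. The reduced covariate is $Z=AX$ for a $k\times d$ matrix $A$, and $P_A$ is the law of $(AX,Y)$.

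For a finitely supported law $P$ on $\mathbb R^k\times\{-1,1\}$, define

$$R^{\rm lin}(P):=\tfrac12\min_{\gamma\text{ affine}}\mathbb E\,(1-Y\gamma(Z))_+.$$

Let $W(P,P')$ be the infimum of $\mathbb E|Z-Z'|$ over couplings in which the labels agree.

THEOREM 5. (a) *Minimizing the hinge risk over affine functions of $X$, and then choosing the best threshold, takes polynomial time. The resulting error is at most $R^{\rm lin}(P_A)$ for every $A$.*

(b) *Fix a finitely supported rational law $P$, an integer $b$ and $\varepsilon>0$. It is NP-hard to distinguish the following cases:*

(i) *$W(P_A,P)\le\varepsilon$ for some $A$;*

(ii) *every function of $b$ halfspace indicators on $\mathbb R^d$ has error at least $R^{\rm lin}(P)-\varepsilon$.*

In case (i), part (a) gives error at most $R^{\rm lin}(P)+C\varepsilon$, where $C$ depends only on $P$. The two bounds therefore match.

For $k=1$, the law $P$ is the joint law of the label and the score of a linear classifier. The theorem says that the hinge bound cannot be improved for any such law. This remains true for algorithms that output an arbitrary network with a bounded first layer of threshold units. We make no claim about unrestricted output classifiers.

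We next ask which other losses share the guarantee in (a). Say that $\phi$ *attains the limit* if the following holds for every finitely supported law $P$ of $(X,Y)$: whenever an affine $\gamma$ minimizes $\mathbb E\phi(Y\gamma(X))$, some function of $\gamma(X)$ has error at most $R^{\rm lin}(P)$.

PROPOSITION 1. *Let $\phi:\mathbb R\to[0,\infty)$ be convex and differentiable at $0$, with $\phi'(0)<0$. Then $\phi$ attains the limit if and only if $\phi(\alpha)=a(1-\alpha/c)_++a_0$ for constants $a,c>0$ and $a_0$.*

This requirement is stricter than universal equivalence to the 0–1 loss [24]. For instance, $|1-\alpha|$ induces the variational distance but does not attain the limit.

**5. Proofs.** Three auxiliary lemmas are stated where they are used and proved in Sections A–C.

5.1. *Proof of Theorem 1.* (a) Let $\mathcal K$ be the compact set of laws satisfying

$$\mathbb E[\Phi(Z)\mathbb I(Y=y)]=\mathbb P(Y=y)\,\mathbb E\Phi(Z)\qquad\text{for all }y.$$

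A screen of $P$ is the same as a representation of $P$ as a finite mixture of members of $\mathcal K$. Let $G(P)$ be the supremum of $R_H(T)$ over screens.

Write $P'_Y$ for the label marginal of $P'$. Then $G$ is the upper boundary of the convex hull of $\{(P',H(P'_Y)):P'\in\mathcal K\}$. This hull is compact. It projects onto the whole simplex, because $\mathcal K$ contains all point masses. Hence the supremum is attained, and $G$ is concave and upper semicontinuous. A finite concave function on a polytope is lower semicontinuous [28, Theorem 10.2], so $G$ is continuous.

Let $T$ be a screen and put $m_T=\mathbb E[\Phi(Z)\mid T]$. For any convex surrogate, Jensen's inequality given $(T,Y)$ and condition (2) yield

$$\mathbb EL(\Phi(Z),Y)\ge\mathbb EL(m_T,Y)\ge R_H(T).$$

Thus $R_H^c\ge G$.

Conversely, $G$ is the infimum of its affine majorants. Write such a majorant as $P'\mapsto\mathbb E_{P'}c(Z,Y)$, and define

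$$L(m,y):=\min\{\mathbb E_\lambda c(Z,y):\lambda\text{ is a law on }[k]^S,\ \mathbb E_\lambda\Phi=m\}.$$

This function is convex in $m$, and $L(\Phi(z),y)\le c(z,y)$. Given $m$ and $p$, let $\lambda_y$ attain the minimum, and set $P'(z,y)=p_y\lambda_y(z)$. Then $P'\in\mathcal K$, so

$$\sum_yp_yL(m,y)=\mathbb E_{P'}c\ge G(P')\ge H(p).$$

Hence $L$ is a convex surrogate and $R_H^c(P)\le\mathbb E_Pc$. Taking the infimum over majorants proves (3).

(b) Let $\Gamma$ be any linear space of functions on a finite probability space. Since $(1-\alpha)_+=\max_{0\le\omega\le1}\omega(1-\alpha)$, linear programming duality gives

$$\min_{\gamma\in\Gamma}\mathbb E(1-Y\gamma)_+=\max\{\mathbb E\omega:0\le\omega\le1,\ \mathbb E[\omega Y\gamma]=0\text{ for all }\gamma\in\Gamma\}.\tag{5}$$

Take $\Gamma=\Gamma_2$ and an optimal $\omega$. Let $T=*$ with probability $\omega(Z,Y)$, and let $T=(Z,Y)$ otherwise. The constraints in (5) say that, given $T=*$, the label is uniform and the two conditional means of $\Phi(Z)$ agree. Thus $T$ is a screen with Bayes risk $\mathbb E\omega/2$. This proves "$\ge$" in (1).

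For the reverse inequality, observe that $L(m,y)=\frac12(1-y\langle\theta,m\rangle)_+$ satisfies (2) for every $\theta$. □

5.2. *Proof of Theorem 2.* The cut norm of a matrix $M$ is $\|M\|_\square=\max_{A,A'}|M(A,A')|$, where $M(A,A')$ is the sum of the entries in $A\times A'$. We use two facts from [1].

- For an absolute constant $\kappa>0$, a deterministic polynomial-time algorithm finds $A,A'$ with $|M(A,A')|\ge\kappa\|M\|_\square$.
- By Grothendieck's inequality, $|\sum M(x,x')g(x,x')|\le8\|M\|_\square\|g\|_*$.

Both algorithms start from the constant quantizer and refine it. Let $\hat Z$ be the current message vector. Fix $\delta>0$ and a finite set $\mathcal G$ of functions $\mathcal Y\to[-1,1]$. At each step we examine a list of residuals of the form

$$r=s(\hat Z)\big(g(Y)-\mathbb E[g(Y)\mid\hat Z]\big),\qquad g\in\mathcal G,\quad|s|\le1.$$

For each residual and each pair $i<j$, run the cut-norm algorithm on

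$$M^r_{ij}(x,x'):=\mathbb E\big[r\,\mathbb I(X_i=x,\ X_j=x')\big].$$

If some run finds $|M^r_{ij}(A,A')|>\kappa\delta$, choose one such run. Append the bit $\mathbb I(X_i\in A)$ to message $i$ and the bit $\mathbb I(X_j\in A')$ to message $j$. If no run does, stop.

The new message vector $\hat Z'$ determines $s(\hat Z)$ and both new bits. The Cauchy–Schwarz inequality therefore gives

$$\big\|\mathbb E[g(Y)\mid\hat Z']-\mathbb E[g(Y)\mid\hat Z]\big\|_2>\kappa\delta.$$

So each step increases $\sum_{g\in\mathcal G}\|\mathbb E[g(Y)\mid\hat Z]\|_2^2$ by more than $\kappa^2\delta^2$. The procedure stops within $|\mathcal G|/(\kappa\delta)^2$ steps. At that point,

$$\|M^r_{ij}\|_\square\le\delta\qquad\text{for every listed }r\text{ and all }i<j.\tag{6}$$

(a) Let $\mathcal G$ consist of the label indicators, and list all $\{-1,1\}$-valued functions $s$. The number of values of $\hat Z$ is bounded in terms of $\delta$ and $|\mathcal Y|$, so the list has bounded length.

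Fix $Q\in\mathcal Q_k$ and let $Z=Q(X)$. Let $\lambda_{t,y}$ be the law of $Z$ given $\hat Z=t$ and $Y=y$. Put $m_{t,y}=\mathbb E_{\lambda_{t,y}}\Phi$ and $m_t=\mathbb E[\Phi(Z)\mid\hat Z=t]$. For the residual associated with $y$ and $s$,

$$\mathbb E[r\,\Phi(Z)]=\sum_ts(t)P_{\hat Q}(t,y)(m_{t,y}-m_t).$$

Each coordinate of $\Phi(Z)$ is the indicator of a rectangle in $(X_i,X_j)$. Choosing $s$ separately for each coordinate and each $y$, we obtain from (6)

$$\sum_{t,y}P_{\hat Q}(t,y)\|m_{t,y}-m_t\|_1\le|\mathcal Y|S^2k^2\delta.$$

By Hoffman's bound [19], the distance from a point to a nonempty polyhedron is at most a constant times its constraint violation. The constant depends only on the constraint matrix. Since $m_t\in\mathcal M$, there are laws $\lambda'_{t,y}$ with

$$\mathbb E_{\lambda'_{t,y}}\Phi=m_t,\qquad\|\lambda'_{t,y}-\lambda_{t,y}\|_1\le C(S,k)\|m_{t,y}-m_t\|_1.$$

Draw $(T,Y)\sim P_{\hat Q}$ and then $Z'\sim\lambda'_{T,Y}$. The variable $T$ is a screen of the law of $(Z',Y)$. This law is within $\varepsilon$ of $P_Q$ if $\delta$ is small enough in terms of $S,k,|\mathcal Y|,\varepsilon$.

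(b) Let $\eta=\mathbb E[Y\mid\hat Z]$, and list the single residual $r=(Y-\eta)/(1+|\eta|)$. Then $r=\omega Y$, where

$$\omega=\frac{1-Y\eta}{1+|\eta|}\in[0,1],\qquad\mathbb E\omega=\mathbb E(1-|\eta|)=2R_{\rm Bayes}(\hat Q).$$

Composing $\gamma_{ij}$ with $(Q_i,Q_j)$ does not increase its factorization norm. By (6) and Grothendieck's inequality,

$$\mathbb E(1-Y\gamma(Z))_+\ge\mathbb E\omega-\mathbb E[r\gamma(Z)]\ge2R_{\rm Bayes}(\hat Q)-8\delta B.$$

Take $\delta=\varepsilon/(4B)$. There are $O(B^2/\varepsilon^2)$ steps. Each adds two bits and takes polynomial time. □

5.3. *Proof of Theorem 3.* A *unique game* is a bipartite graph $(U,V,E)$ with a permutation $\pi_{uv}$ of $[n]$ on each edge. An assignment $h:U\cup V\to[n]$ satisfies an edge if $\pi_{uv}(h(u))=h(v)$. The value of the game is the largest fraction of edges that can be satisfied. The Unique Games Theorem [26, Theorem 1.1] states that for every $\zeta\in(0,1/2)$, there is an $n$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$.

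We need some standard notions for functions on a product space $([k]^n,\nu^n)$; see [25]. Write $f=\sum_{J\subseteq[n]}f_J$ for the orthogonal (Efron–Stein) decomposition. Let $N_\rho f=\sum_J\rho^{|J|}f_J$. Let $E_r$ average over coordinate $r$, and put $D_rf=f-E_rf$.

Fix $\delta\in(0,1)$. The operator $N:=N_{1-\delta}$ averages over resampling each coordinate from $\nu$ with probability $\delta$. Define the influences

$$I_r(f):=\|N_{\sqrt{1-\delta}}D_rf\|_2^2.$$

They are convex in $f$. For $[0,1]$-valued $f$, each is at most $1$, and

$$\sum_rI_r(f)=\sum_J|J|(1-\delta)^{|J|}\|f_J\|_2^2\le1/\delta.\tag{7}$$

The following is a version of the invariance principle [22, 23].

LEMMA 1. *Let $\lambda,\lambda'$ be laws on $[k]^S$ with the same pairwise marginals, and let $\nu_1,\dots,\nu_S$ be their one-dimensional marginals. There are $C,c>0$, independent of $n$, with the following property. If each $f_i:[k]^n\to[0,1]$ has all influences at most $\tau$ under $\nu_i^n$, then*

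$$\Big|\mathbb E_{\lambda^n}\prod_iNf_i(\xi_i)-\mathbb E_{(\lambda')^n}\prod_iNf_i(\xi_i)\Big|\le C\tau^c.$$

*Here $\xi$ is an $S\times n$ array with independent columns, and $\xi_i$ is its $i$th row.*

*The reduction.* Let $\mathcal T$ be the range of the screen, and let $\lambda_{t,y}$ be the law of $Z$ given $T=t$ and $Y=y$. We consider only pairs $(t,y)$ of positive probability. The $i$th marginal $\nu_{t,i}$ of $\lambda_{t,y}$ does not depend on $y$. Given a unique game, generate $(X,Y)$ as follows.

1. Draw $v\in V$ with probability proportional to its degree. Draw independent uniform neighbors $u_1,\dots,u_S$ of $v$.
2. Independently draw $(T,Y)$. Then draw an array $\xi$ whose $n$ columns are independent with law $\lambda_{T,Y}$.
3. Form $\xi'$ by independently resampling each entry with probability $\delta$, using $\nu_{T,i}$ in row $i$.
4. Give sensor $i$ the observation $X_i=(u_i,\ \xi'_i\circ\pi_{u_iv})$.

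We set $\delta=\varepsilon/(4S)$, assuming $\varepsilon<1$, and choose $\zeta\le\delta$ below. The law of $(Y,\xi')$ is a table of constant size. Replacing it by a rational table within $\varepsilon/4$ makes the reduction polynomial, and moves every $P_Q$ by at most $\varepsilon/4$. It suffices to prove (i) and (ii) for the unrounded table, with $\varepsilon/2$ in place of $\varepsilon$.

*Completeness.* Suppose that $h$ satisfies a fraction $1-\zeta$ of the edges. Set $Q_i(u,x)=x(h(u))$. Each $(u_i,v)$ is a uniform edge. So, with probability at least $1-S(\zeta+\delta)\ge1-\varepsilon/2$, the vector $Q(X)$ equals column $h(v)$ of $\xi$. That column and $Y$ have joint law $P$.

*Soundness.* Suppose that the value is at most $\zeta$, and fix $Q\in\mathcal Q_{2^b}$. Define

$$f^u_{i,a}(x):=\mathbb I[Q_i(u,x)=a],\qquad f^v_{i,a}(x):=\mathbb E_{u\sim v}f^u_{i,a}(x\circ\pi_{uv}).$$

Call $v$ *bad* if $I_r(f^v_{i,a})>\tau$ under $\nu_{t,i}^n$ for some $t,i,a,r$. Assign one such $r$ to each bad $v$. By convexity, at least a fraction $\tau/2$ of its neighbors $u$ satisfy $I_{\pi_{uv}^{-1}(r)}(f^u_{i,a})\ge\tau/2$.

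For each $u$, list the coordinates that have influence at least $\tau/2$ on some $f^u_{i,a}$ under some $\nu_{t,i}^n$. By (7), the list has length at most $\Lambda:=2|\mathcal T|S2^b/(\delta\tau)$. Assign to $u$ a uniform member of its list, if the list is nonempty. In expectation, this satisfies at least a fraction $\mathbb P(v\text{ is bad})\,\tau/(2\Lambda)$ of the edges. Hence

$$\mathbb P(v\text{ is bad})\le2\Lambda\zeta/\tau.\tag{8}$$

The neighbors and the resamplings are conditionally independent across sensors, so

$$\mathbb P(Q(X)=a\mid v,t,y)=\mathbb E_{\lambda_{t,y}^n}\prod_iNf^v_{i,a_i}(\xi_i).\tag{9}$$

For each $t$, fix a label $y_t$ of positive conditional probability. Since $T$ is a screen, Lemma 1 applies to $\lambda_{t,y}$ and $\lambda_{t,y_t}$ whenever $v$ is not bad. Also, $v$ is independent of $(T,Y)$. The laws of $Q(X)$ given $(t,y)$ and given $(t,y_t)$ therefore differ by at most

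$$2^{bS}C\tau^c+2\Lambda\zeta/\tau.$$

None of the constants depends on $n$. Choose $\tau$, and then $\zeta$, to make this at most $\varepsilon/2$. The kernel $t\mapsto\mathbb P(Q(X)=\cdot\mid t,y_t)$ gives the garbling required in (ii). □

5.4. *Proof of Theorem 4.* (a) A fusion rule is a $k\times k$ sign matrix. Taking its rows and the standard basis as the two families of vectors shows that its factorization norm is at most $\sqrt k$. Its hinge risk is twice its error. Apply Theorem 2(b) with $B=\sqrt k$.

(b) Let $M$ be the Kronecker product of a Hadamard matrix of order $k/2$ with $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Its row and column sums vanish, and its operator norm is $\sqrt{2k}$. Let $Z$ be uniform on $[k]^2$ and let $Y=M(Z_1,Z_2)$.

Run the reduction of Section 5.3 with $T$ constant. This $T$ is not a screen, but both marginals of $Z$ are uniform given $Y$. That is all that the construction, completeness, (8) and (9) require. Completeness gives a quantizer in $\mathcal Q_k$ with error at most $\varepsilon$.

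For soundness, fix a vertex $v$ that is not bad. Write $f_a=f^v_{1,a}$, $g_{a'}=f^v_{2,a'}$ and $\alpha_a=\mathbb Ef_a$, and put $\theta=2/k$. Let $K_yf=\mathbb E[f(\xi_1)\mid\xi_2,Y=y]$. This operator is a tensor power of an operator that fixes constants and acts as $yM^{\mathsf T}/k$ on mean-zero functions. It therefore preserves the orthogonal decomposition and has norm at most $\theta^{|J|/2}$ on component $J$.

The functions $Ng_{a'}$ are nonnegative and sum to one. By (9),

$$\sum_{a'}\big|\mathbb P(Q(X)=(a,a')\mid v,y)-\alpha_a\mathbb Eg_{a'}\big|\le\|K_yNf_a-\alpha_a\|_1\le\big(\langle f_a,N_\theta f_a\rangle-\alpha_a^2\big)^{1/2}.\tag{10}$$

We now use the Majority Is Stablest theorem [23, Theorem 4.4]. Given $k$, $\theta$ and $\varepsilon'>0$, it provides $d$ and $\tau'>0$ with the following property. If $f:[k]^n\to[0,1]$ has mean $\alpha$ and $\sum_{J\ni r,|J|\le d}\|f_J\|_2^2\le\tau'$ for all $r$, then

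$$\langle f,N_\theta f\rangle\le\Psi_\theta(\alpha)+\varepsilon'.$$

Here $\Psi_\theta(\alpha)$ is the probability that two standard normal variables with correlation $\theta$ both fall below their $\alpha$-quantile. The hypothesis holds for $f_a$ once $\tau\le(1-\delta)^d\tau'$. Gaussian hypercontractivity gives $\Psi_\theta(\alpha)\le\alpha^{2/(1+\theta)}\le\alpha^{2-2\theta}$.

Sum (10) over those $a$ with $\alpha_a>0$. Apart from an error of at most $2^b\sqrt{\varepsilon'}$, two applications of Jensen's inequality bound the sum by

$$\sum_a\alpha_a(\alpha_a^{-2\theta}-1)^{1/2}\le\Big(\sum_a\alpha_a^{1-2\theta}-1\Big)^{1/2}\le(2^{2\theta b}-1)^{1/2}.$$

The reference law $\alpha_a\mathbb Eg_{a'}$ does not depend on $y$. Averaging over $v$, we find that the total variation distance between the two class-conditional laws of $Q(X)$ is at most

$$(2^{4b/k}-1)^{1/2}+2^b\sqrt{\varepsilon'}+2\Lambda\zeta/\tau.$$

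The label is uniform, so the Bayes risk is half of one minus this distance. Choose $\varepsilon'$, $\tau$ and $\zeta$ small, in that order. □

5.5. *Proof of Theorem 5.* (a) Hinge risk minimization is a linear program, and every affine function of $AX$ is an affine function of $X$. If $\theta$ is uniform on $[-1,1]$, then

$$\mathbb P\big(\operatorname{sign}(\gamma(x)-\theta)\ne y\big)\le\tfrac12(1-y\gamma(x))_+.$$

The best threshold does at least as well as this random one.

(b) An instance of *smooth label cover* is a regular graph $(V,E)$ in which each edge $e=\{u,v\}$ carries maps $\pi_{eu},\pi_{ev}:[n]\to[n']$. An assignment $h:V\to[n]$ satisfies $e$ if $\pi_{eu}(h(u))=\pi_{ev}(h(v))$.

We use the following result of [16], in the form stated in [8, Section 2]. For all $\zeta,\sigma>0$, there are constants $n,n'$ and $t$, with $t$ depending only on $\zeta$, for which it is NP-hard to distinguish satisfiable instances from instances of value below $\zeta$. The instances have three further properties.

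- Every fiber of every $\pi_{ev}$ has at most $t$ elements.
- For each $v$ and $i\ne i'$, at most a fraction $\sigma$ of the edges at $v$ have $\pi_{ev}(i)=\pi_{ev}(i')$.
- Every set of $\beta|V|$ vertices spans at least $\beta^2|E|/2$ edges.

Let $\mathcal W$ be the space of arrays $w=(w_{v,i})\in(\mathbb R^k)^{V\times[n]}$ such that

$$\sum_{i\in\pi_{eu}^{-1}(j)}w_{u,i}=\sum_{i\in\pi_{ev}^{-1}(j)}w_{v,i}\qquad\text{for all }e=\{u,v\}\text{ and }j.\tag{11}$$

Call a block $w_v\in(\mathbb R^k)^n$ *$\tau$-regular* if $\max_i|w_{v,i}|\le\tau\|w_v\|_2$.

LEMMA 2. *For all $\beta,\tau\in(0,1)$, there are $\zeta,\sigma>0$ with the following property. If the value is below $\zeta$, then for every $w\in\mathcal W$, at most a fraction $\beta$ of the blocks $w_v$ fail to be $\tau$-regular.*

LEMMA 3. *Let $\lambda,\lambda'$ be finitely supported laws on $\mathbb R^k$ with the same mean and the same nonsingular covariance. For all $b$ and $\varepsilon>0$, there is $\tau>0$ with the following property. For any $n$, any $\tau$-regular $w^1,\dots,w^b\in(\mathbb R^k)^n$ and any thresholds $\theta_l$, the laws of $(\mathbb I[\langle w^l,\xi\rangle>\theta_l])_{l\le b}$ under $\xi\sim\lambda^n$ and $\xi\sim(\lambda')^n$ are within $\varepsilon$.*

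Assume $R^{\rm lin}(P)>0$, since otherwise (ii) always holds. Apply (5) to the affine functions, and take a rational optimal $\omega$. With $p=\mathbb E\omega=2R^{\rm lin}(P)$, this gives a decomposition

$$P=pP_*+(1-p)P_0.$$

Under $P_*$, the label is uniform and the conditional laws $\lambda_+,\lambda_-$ of $Z$ have a common mean $m$. Let $\Sigma_+,\Sigma_-$ be their covariances.

We first make the covariances agree, at small transport cost. For an integer $s$, let $\lambda'_y$ be the mixture, with weights proportional to $1,s^{-2},s^{-2}$, of the following three laws:

- $\lambda_y$;
- the law of $m+s(Z-m)$ for $Z\sim\lambda_{-y}$;
- the uniform law on $m+\{-1,1\}^k$.

Both $\lambda'_+$ and $\lambda'_-$ have mean $m$ and covariance

$$(\Sigma_++\Sigma_-+s^{-2}I)/(1+2s^{-2}).$$

Replacing $\lambda_y$ by $\lambda'_y$ turns $P$ into a law $P'$ with $W(P,P')=O(1/s)$. Fix $s$ so that this is at most $\varepsilon$. Take $\tau$ from Lemma 3 for $\lambda'_\pm$, and then take $\zeta,\sigma$ from Lemma 2 with $\beta=\varepsilon/b$.

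*The reduction.* Draw $v\in V$ uniformly. With probability $p$, draw a uniform $Y$ and independent $\xi_1,\dots,\xi_n\sim\lambda'_Y$. Otherwise, draw $(Z,Y)\sim P_0$ and set every $\xi_i=Z$. Form the array that equals $\xi$ in block $v$ and vanishes elsewhere. Let $X$ be its orthogonal projection onto $\mathcal W$.

The law of $(X,Y)$ is rational and computable in polynomial time. The linear functions of $X$ are exactly the functions $\langle w_v,\xi\rangle$ with $w\in\mathcal W$.

*Completeness.* Let $h$ satisfy all edges. For each standard basis vector $e_a$ of $\mathbb R^k$, the array $w_{v,i}=e_a\mathbb I[i=h(v)]$ satisfies (11). Use these arrays as the rows of $A$. Then $AX=\xi_{h(v)}$, so $P_A=P'$.

*Soundness.* Consider any $b$ halfspaces. By Lemma 2, for at least a fraction $1-\varepsilon$ of the vertices, all $b$ blocks are $\tau$-regular. Condition on such a vertex and on the first branch of the sampling. By Lemma 3, every function of the $b$ indicators then has error at least $(1-\varepsilon)/2$. Its total error is at least

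$$p(1-\varepsilon)^2/2\ge R^{\rm lin}(P)-\varepsilon.\qquad\square$$

5.6. *Proof of Proposition 1.* Sufficiency follows from the proof of Theorem 5(a), after rescaling.

For necessity, put $\omega(\alpha)=\phi'(\alpha)/\phi'(0)$ at points of differentiability. This function is nonincreasing, and it tends to $1$ at $0$. Let $\lambda$ be a finitely supported law on such points with

$$\sum_\alpha\lambda(\alpha)\omega(\alpha)\alpha=0.\tag{12}$$

Draw $\alpha\sim\lambda$ and an independent uniform label $Y$. Let $\Gamma$ be the space of functions $\gamma(\alpha,Y)$ with $\mathbb E[\omega(\alpha)Y\gamma]=0$. It contains the constants, and by (12) it contains $\gamma^*=Y\alpha$. Let $X$ list the values of a basis of $\Gamma$, so that $\Gamma$ is the space of affine functions of $X$.

The derivative of the $\phi$-risk at $\gamma^*$ vanishes on $\Gamma$, so $\gamma^*$ is a minimizer. Every function of $\gamma^*$ has error at least

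$$\tfrac12\lambda(0)+\sum_{\alpha>0}\min\{\lambda(\alpha),\lambda(-\alpha)\}.\tag{13}$$

On the other hand, every feasible weight in (5) is a multiple of $\omega$. Hence

$$2R^{\rm lin}=\max\{c\,\mathbb E\omega:0\le c\omega\le1\text{ on the support of }\lambda\}.\tag{14}$$

It remains to choose $\lambda$ so that (13) exceeds $R^{\rm lin}$.

Suppose first that $\omega(\alpha_1)\notin[0,1]$ for some $\alpha_1$. Give $\alpha_1$ a small mass, balance (12) with a small mass at a point near $0$, and put the rest at $0$. As the small masses vanish, (13) tends to $1/2$. By (14), $R^{\rm lin}=0$ if $\omega(\alpha_1)<0$, and $\limsup R^{\rm lin}\le1/(2\omega(\alpha_1))<1/2$ if $\omega(\alpha_1)>1$.

Suppose next that $0\le\omega\le1$, so that $\omega=1$ on the negative axis. If $\omega\in\{0,1\}$ almost everywhere, then $\phi$ has the stated form, because it is bounded below. Otherwise, choose $0<\alpha<\alpha'$ with $\omega(\alpha),\omega(\alpha')\in(0,1)$. Give the points $-\alpha,\alpha,\alpha'$ masses proportional to

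$$1,\qquad1,\qquad\frac{\alpha(1-\omega(\alpha))}{\alpha'\omega(\alpha')}.$$

Then (12) holds. Up to the common normalizing factor, (13) equals $1$, whereas (14) gives

$$2R^{\rm lin}=1+\omega(\alpha)+\frac{\alpha}{\alpha'}(1-\omega(\alpha))<2.\qquad\square$$

A. *Proof of Lemma 1.* Restrict each coordinate to the support of its marginal, and put $\rho=\sqrt{1-\delta}$. By hypercontractivity on finite product spaces [25, Chapter 10], there is $q\in(2,3]$, depending only on $\rho$ and the marginals, such that $\|N_\rho g\|_q\le\|g\|_2$ for all $g$.

Let $F_i=Nf_i$. Since $N=N_\rho^2$ and $|D_rF_i|\le1$,

$$\mathbb E|D_rF_i|^3\le\mathbb E|D_rF_i|^q\le I_r(f_i)^{q/2}.$$

Change the law of the columns from $\lambda$ to $\lambda'$, one column at a time. Row $i$ has law $\nu_i^n$ throughout. When changing column $r$, expand $\prod_i(E_rF_i+D_rF_i)$.

A term with at most two factors $D_rF_i$ depends on at most two entries of column $r$. Its expectation is therefore unchanged. Every other term has expectation at most $\sum_i\mathbb E|D_rF_i|^3$ in absolute value, by the arithmetic–geometric mean inequality. Summing over $r$ and using (7), the total change is at most

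$$2^{S+1}\sum_{i,r}I_r(f_i)^{q/2}\le2^{S+1}S\,\tau^{q/2-1}/\delta.\qquad\square$$

B. *Proof of Lemma 2.* The argument adapts the decoding in [8, 21]. Set $\zeta=(\beta^2/4)(\tau/8)^4$. Let $t=t(\zeta)$, and set $\sigma=(\beta^2/8)(\tau/(8t))^4$.

Suppose that the set $V'$ of vertices with irregular blocks has at least $\beta|V|$ elements. For $v\in V'$, define

$$B_v=\{i:|w_{v,i}|\ge\tau\|w_v\|_2/8\},\qquad C_v=\{i:|w_{v,i}|\ge\tau\|w_v\|_2/(8t)\}.$$

Then $|B_v|\le(8/\tau)^2$ and $|C_v|\le(8t/\tau)^2$. Call an edge $e$ inside $V'$ *good* if $\pi_{ev}$ is injective on $C_v$ at both endpoints $v$. The fraction of all edges that are good is at least

$$\beta^2/2-2\sigma(8t/\tau)^4=\beta^2/4.$$

On a good edge, each fiber at $v$ contains at most one index of $C_v$. The remaining entries of that fiber have total norm at most $\tau\|w_v\|_2/8$.

Let $e=\{u,v\}$ be good, with $\|w_v\|_2\ge\|w_u\|_2$. Choose $i$ with $|w_{v,i}|>\tau\|w_v\|_2$, and let $j=\pi_{ev}(i)$. The right side of (11) has norm greater than $7\tau\|w_v\|_2/8$. If $j\notin\pi_{eu}(B_u)$, the left side would have norm at most $\tau\|w_u\|_2/4$, which is impossible. Thus $\pi_{eu}(B_u)$ meets $\pi_{ev}(B_v)$.

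Assign to each $v\in V'$ an independent uniform member of $B_v$. Each good edge is satisfied with probability at least $(\tau/8)^4$. The value is therefore at least $\zeta$, a contradiction. □

C. *Proof of Lemma 3.* Suppose that there is a sequence of counterexamples with $\tau\to0$. Discard the zero forms. Center and scale the others to have mean $0$ and variance $1$; the same transformation works under both laws.

Since the common covariance is nonsingular, each vector of forms is now a sum of independent centered vectors of norm $O(\tau)$. Its covariance matrix is the same under both laws. Pass to a subsequence along which the number of forms is constant and this matrix converges.

By Lindeberg's theorem, both vectors converge in law to the same Gaussian vector. Its marginals are standard normal, so its distribution function is continuous. Both sequences of distribution functions therefore converge to it uniformly. By inclusion–exclusion, the difference between the two probabilities of any pattern of indicators tends to zero, uniformly in the thresholds. This is a contradiction. □
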